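\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Elastic Co--Tunneling through an Interacting 1D Island of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Elastic co--tunneling through a one--dimensional island is treated for an
arbitrary potential and without approximating the interaction. For a class
of repulsive interactions, which includes the constant charging energy and
the full Coulomb interaction of spin--polarized electrons, we prove sharp
upper and lower bounds on the conductance. The upper bound contains only the
positions and partial widths of the two adjacent Coulomb peaks. For every
density interaction, with spin, the amplitude has no zero. To all orders in
tunneling, at any fixed short--time cutoff, the Kubo conductance cannot
vanish like a power of the frequency.
\end{abstract}
\maketitle

Inside the Coulomb blockade of a double junction a small linear conductance
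survives at zero temperature~\cite{han}. It is carried by elastic
co--tunneling, in which an electron crosses the island through virtual
states and leaves it unexcited. For a grain with random wave functions and
level spacing $\Delta$, Averin and Nazarov~\cite{ave} found
\begin{equation}\label{an}
G_{el}=\frac{\hbar G_1G_2\Delta}{4\pi e^2}
\left(\frac1{E_1}+\frac1{E_2}\right),
\end{equation}
where $G_{1,2}$ are the junction conductances and $E_{1,2}$ the energies
needed to add and to remove an electron. This is an ensemble average, and the
fluctuations are as large as the mean~\cite{ale}. M\"uller, H\"adicke and
Krech~\cite{mue} replaced the grain by a 1D square well with a constant
charging energy. They expressed $G_{el}$ by an alternating sum over the bound
states, which they evaluated numerically. The alternating signs in 1D were
later related to the absence of transmission zeros and phase
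lapses~\cite{bal}, and for independent electrons the zeros can be located
exactly~\cite{lev}. Much less is known for correlated electrons. The signs at
two neighboring peaks fix only the parity of the number of zeros between
them~\cite{ped}, and in multi--level dots interactions do create additional
zeros~\cite{kar,mol}. Interacting chains have been studied
numerically~\cite{mol} and, at low energies, by bosonization~\cite{kan,fab}.

Here we allow both an arbitrary potential and correlations of arbitrary
strength, and obtain three results. First, the co--tunneling amplitude has a
fixed sign in each Coulomb valley. Second, for a large class of repulsions
$G_{el}$ obeys the sharp two--sided bound (\ref{main}). Third, transmission
zeros remain excluded to all orders in tunneling, in the precise sense of
Eq.~(\ref{all}). We are not aware of earlier results of the second or third
kind for a correlated island.

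The island is a chain of $M\ge2$ sites,
\begin{equation}\label{ham}
H=-\sum_{\sigma}\sum_{j=1}^{M-1}t_j
\left(c^\dagger_{j+1\,\sigma}c_{j\sigma}+\mbox{h.c.}\right)+W,\qquad t_j>0 .
\end{equation}
$W$ is any real function of the occupation numbers. It contains the
interaction and the potential, which may include barriers of any shape. Sites
$1$ and $M$ are coupled to noninteracting electrodes with density of states
$D_0$ by tunneling elements $T^{(1,2)}\ne0$, and we put
$\gamma_i=2\pi|T^{(i)}|^2D_0$. The gate voltage enters through the Fermi
level $\mu$ of the electrodes. Imaginary times are measured in inverse
energies.

We begin with the lowest order in $\gamma_{1,2}$ at zero temperature. Let
the ground state $\Psi$ of $H-\mu\hat N$ be nondegenerate. The two spin
directions then contribute separately. All conductances below refer to one of
them, say $\uparrow$, whose index is dropped. Let $\Psi$ contain $N$ such
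electrons, $1\le N\le M-1$, and let ${\cal E}_n$ be the lowest energy with
$n$ of them at fixed $N_\downarrow$. We write
\begin{equation}
\mu_1={\cal E}_{N+1}-{\cal E}_N,\quad \mu_2={\cal E}_N-{\cal E}_{N-1},\quad
E_1=\mu_1-\mu,\quad E_2=\mu-\mu_2,
\end{equation}
and $U=E_1+E_2$. Both $E_i$ are positive. The golden rule gives
\begin{equation}\label{gold}
G_{el}=\frac{e^2}{2\pi\hbar}\gamma_1\gamma_2A^2,\qquad
A=\langle\Psi|\,c_M\frac1{H-{\cal E}_N-\mu}c_1^\dagger
-c_1^\dagger\frac1{H-{\cal E}_N+\mu}c_M\,|\Psi\rangle .
\end{equation}
For a constant charging energy, expanding $A$ in one--electron states gives
an alternating sum of the type studied in~\cite{mue}.

The cancellations disappear in the basis used by Lieb and Mattis~\cite{lie}.
Order the creation operators by site, with all $\uparrow$ operators to the
left of the $\downarrow$ ones. The nonzero off--diagonal elements of $H$ are
then $-t_j$, and they connect all configurations with given electron numbers.
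Within such a sector $e^{-\tau H}$ has strictly positive elements for
$\tau>0$, and by the Perron--Frobenius theorem the lowest state is unique and
positive. Let $b_j^\dagger$ and $b_j$ fill and empty site $j$ without a sign.
On states with $n$ electrons of spin $\uparrow$ one has
$c_1^\dagger=b_1^\dagger$ and $c_M=(-1)^{n-1}b_M$. In (\ref{gold}), $c_M$
acts on $N+1$ electrons in the first term and on $N$ in the second. Both
terms therefore have the sign $(-1)^N$, and
\begin{equation}\label{lap}
(-1)^NA=\int_{-\infty}^\infty\! d\tau\,K(\tau)e^{\mu\tau},\qquad
K(\tau)=\begin{cases}
\langle\Psi|b_Me^{-\tau(H-{\cal E}_N)}b_1^\dagger|\Psi\rangle,&\tau\ge0,\\
\langle\Psi|b_1^\dagger e^{\tau(H-{\cal E}_N)}b_M|\Psi\rangle,&\tau\le0.
\end{cases}
\end{equation}
The kernel $K$ is strictly positive, and it is continuous because
$b_1^\dagger$ and $b_M$ commute. This is the first result: for every $W$ the
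amplitude has no zero. By H\"older's inequality $\ln G_{el}$ is also strictly
convex in $\mu$, so there is no local maximum inside a valley.

Three numbers characterize the kernel:
\begin{equation}\label{asy}
\rho=K(0)=|\langle\Psi|c_1^\dagger c_M|\Psi\rangle|,\qquad
r_1=\lim_{\tau\to\infty}Ke^{\mu_1\tau},\qquad
r_2=\lim_{\tau\to-\infty}Ke^{\mu_2\tau}.
\end{equation}
The first is the end--to--end element of the density matrix. The other two
are the moduli of the residues of $A$ at $\mu_{1,2}$. Thus
$\gamma_1\gamma_2r_i^2$ is the product of the left and right partial widths
of the Coulomb peak at $\mu_i$.

To estimate the size of $A$ we assume that
\begin{equation}\label{rep}
W=\sum_{1\le i\le j\le M}\Phi_{ij}(n_i+\dots+n_j)+W_\downarrow,
\qquad\mbox{all $\Phi_{ij}$ convex}.
\end{equation}
Here $W_\downarrow$ involves only $\downarrow$ electrons, and the $\Phi_{ij}$
may depend on the total number $N_\downarrow$. The $\downarrow$ electrons
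then drop out of $K$. In words, each segment of the island may have its own
charging energy. The terms $i=j$ give an arbitrary potential, and $\Phi_{1M}$
gives the usual charging energy of electrons with spin.

For spin--polarized electrons, (\ref{rep}) also contains the Coulomb
interaction. Indeed, a pair interaction $\sum_{i<j}V_{ij}n_in_j$ corresponds
to $\Phi_{ij}(x)=J_{ij}\,x(x-1)/2$ with
\begin{equation}
J_{ij}=V_{ij}-V_{i-1,j}-V_{i,j+1}+V_{i-1,j+1},\qquad V_{0j}=V_{i,M+1}=0 .
\end{equation}
One has $J_{ij}\ge0$ if $V$ is a nonnegative, nonincreasing and convex
function of the distance, like the bare or exponentially screened Coulomb
law. One also has $J_{ij}\ge0$ if $V_{ij}=f_ig_j$ with $f\ge0$ increasing and
$g\ge0$ decreasing. By superposition this covers the interaction between two
plane electrodes at distance $L$ with all image charges, which is
proportional to
$\int_0^\infty dq\,\sinh(qx_i)\sinh(q(L-x_j))/\sinh(qL)$.

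The key step is to show that (\ref{rep}) makes $\ln K$ concave. Describe a
configuration by heights $h_0,\dots,h_M\in\{0,\dots,N+1\}$ with
$n_j=h_{j-1}-h_j$, where initially $h_0=N$ and $h_M=0$. A hop across bond $j$
changes $h_j$ by $\pm1$. The operator $b_1^\dagger$ raises $h_0$ by one, and
$b_M$ raises $h_M$ by one.

Divide the time interval $[-\Theta,\Theta]$ into steps $\epsilon<1/\max t_j$,
and each step into substeps $j=0,\dots,M$. In substep $j$ only $h_j$ may
change. For $0<j<M$ we apply the matrix
$1+\epsilon t_j(b_{j+1}^\dagger b_j+\mbox{h.c.})$, and after each full step
we apply $e^{-\epsilon W}$. The weight $p(h)$ of a space--time array of
heights is then a product of four kinds of factors: the constraints
$h_{j-1}-h_j\in\{0,1\}$, the constraints that a height stays fixed outside
its own substep, the hopping factors
$(\epsilon t_j)^{|h_j^{\rm new}-h_j^{\rm old}|}$, and the factors
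$\exp[-\epsilon\Phi_{ij}(h_{i-1}-h_j)]$.

Every factor has the form $e^{-f(x-y)}$, where $x,y$ are two entries of the
array and $f$ is convex, with the value $+\infty$ allowed. Denote the
entrywise maximum and minimum by $\vee$ and $\wedge$. The numbers
$(x\vee x')-(y\vee y')$ and $(x\wedge x')-(y\wedge y')$ lie between $x-y$ and
$x'-y'$ and have the same sum. Convexity therefore gives
\begin{equation}\label{lat}
p(h)\,p(h')\le p(h\vee h')\,p(h\wedge h').
\end{equation}
This property is familiar from random surfaces~\cite{she}. By the theorem of
Ahlswede and Daykin~\cite{ahl}, a nonnegative weight on a finite distributive
lattice that obeys (\ref{lat}) also obeys
$p(X)p(Y)\le p(X\vee Y)p(X\wedge Y)$ for all subsets $X,Y$. Here $p(X)$ is
the total weight of $X$, and $X\vee Y$, $X\wedge Y$ are the sets of all
$h\vee h'$ and $h\wedge h'$ with $h\in X$, $h'\in Y$.

Let $X(\tau_1,\tau_2)$ be the set of arrays in which $h_0$ changes only once,
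from $N$ to $N+1$ at time $\tau_1$, and $h_M$ only once, from $0$ to $1$ at
time $\tau_2$. The maximum of two such arrays has the earlier jump at each
end, and the minimum has the later one. Hence, for $\delta>0$,
\begin{equation}\label{four}
p\big(X(0,\tau+\delta)\big)\,p\big(X(\delta,\tau)\big)\le
p\big(X(0,\tau)\big)\,p\big(X(\delta,\tau+\delta)\big).
\end{equation}
For $\epsilon\to0$, Trotter's formula turns $p(X(\tau_1,\tau_2))$ into
$\langle S|e^{-2\Theta H}|S\rangle$ with $b_1^\dagger$ inserted at $\tau_1$
and $b_M$ at $\tau_2$. Here $|S\rangle$ is the sum of all $N$--electron
configurations. After multiplication by $e^{2\Theta{\cal E}_N}$ this tends to
$\langle S|\Psi\rangle^2K(\tau_2-\tau_1)$ for $\Theta\to\infty$. Thus
(\ref{four}) becomes
\begin{equation}\label{conc}
K(\tau+\delta)\,K(\tau-\delta)\le K(\tau)^2\qquad\mbox{for all real }\tau .
\end{equation}
The inequality holds across $\tau=0$, so it ties the electron and hole
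processes together.

By (\ref{conc}) and continuity, $\varphi=-\ln K$ is convex. By (\ref{asy})
its slope grows from $\mu_2$ to $\mu_1$. So $Ke^{\mu_1\tau}$ is nondecreasing
and $Ke^{\mu_2\tau}$ is nonincreasing on the whole axis, which gives
\begin{equation}\label{sand}
\rho\min\left(e^{-\mu_1\tau},e^{-\mu_2\tau}\right)\le K(\tau)\le
\min\left(r_1e^{-\mu_1\tau},r_2e^{-\mu_2\tau}\right).
\end{equation}
The two branches on the right cross at $\tau=U^{-1}\ln(r_1/r_2)$. Inserting
(\ref{sand}) into (\ref{lap}) and integrating, we arrive at
\begin{equation}\label{main}
\boxed{\;G_{el}=\frac{e^2}{2\pi\hbar}\gamma_1\gamma_2\,w^2
\left(\frac1{E_1}+\frac1{E_2}\right)^2,\qquad
\rho\le w\le r\equiv r_1^{E_2/U}r_2^{E_1/U}.\;}
\end{equation}
This is the central result of the paper. It holds for every length, filling
and potential, and for every interaction of the form (\ref{rep}). The factor
$w$ equals $r_i$ at $\mu=\mu_i$, and $\ln w$ is itself convex in $\mu$. To
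see the latter, integrate (\ref{lap}) twice by parts:
\begin{equation}
Uw=E_1E_2|A|=\int d\tau\,e^{\mu\tau}K
\left[\varphi''+(\mu_1-\varphi')(\varphi'-\mu_2)\right].
\end{equation}
The bracket, including a possible delta function at $\tau=0$, is nonnegative.

Both bounds in (\ref{main}) are sharp. An additional charging energy $E_C$
centered on the charge of $\Psi$ multiplies $K$ by $e^{-E_C|\tau|}$ and leaves
$\rho$, $r_1$, $r_2$ unchanged. For $E_C\to\infty$ at fixed $\mu$ the integral
(\ref{lap}) concentrates at $\tau=0$, so $w\to\rho$ for every island. For the
upper bound take independent electrons with levels $\varepsilon_k$. Cramer's
rule gives $|A|=\prod_jt_j/\prod_k|\varepsilon_k-\mu|$, and Lanczos
tridiagonalization produces a chain with any prescribed simple spectrum.
Choose the levels $\mu_2$, $\mu_1$ and $m$ further ones at $m/\theta+O(1)$.
For $m\to\infty$, $\ln w$ becomes linear in $\mu$ with slope $\theta$. Then
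$w/r\to1$, with an arbitrary ratio $r_1/r_2\to e^{\theta U}$.

Repulsion alone, without a condition like (\ref{rep}), is not sufficient.
Take polarized electrons with $M=3$, $N=1$ and $W=n_3+Vn_1n_3$. For
$V\to\infty$ the two--electron ground state occupies sites $1$ and $2$, so
$r_1\to0$, while $U\to-2{\cal E}_1>0$. The hole term still gives
$|A|\ge r_2/E_2$ with $r_2$ independent of $V$. Hence $w/r$ diverges at the
center of the valley.

So far the tunneling was weak and degenerate (Kondo) valleys were excluded.
We now drop these restrictions together with (\ref{rep}), and expand the
partition function to all orders in the manner of Anderson and
Yuval~\cite{and}. Flat bands require a short--time cutoff $\tau_0$, which
plays the role of the inverse bandwidth. We introduce it by a Trotter
splitting in which electrons enter the island at integer multiples of
$\tau_0$ and leave it at half--integer multiples. The value $\tau_0>0$ is
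arbitrary but fixed. It serves as the unit of time, and the inverse
temperature $\beta$ is an integer.

A history consists of the initial electron numbers and, for each junction and
spin $\alpha=(i,\sigma)$, of charges $q_\alpha(\tau)$ with sum zero. They
equal $1$ for an entry, $-1$ for an exit, and $0$ otherwise. For each spin we
make a Jordan--Wigner transformation in the order left electrode, island,
right electrode. The tunneling terms become $b_1^\dagger\eta_1$,
$b_M^\dagger\eta_2$ and their adjoints. Each $\eta_i$ is a fermion field of
its own electrode and commutes with the other subsystems. Its propagator is
$D_0/d(\tau)$ with $d(\tau)=(\beta/\pi)|\sin(\pi\tau/\beta)|$. Wick's theorem
and Cauchy's determinant formula then give the weight
\begin{equation}\label{gas}
P=\mbox{Tr}\Big[\prod_\tau e^{-(H-\mu\hat N)/2}B_\tau\Big]\;
\prod_\alpha\Big[\Big(\frac{\gamma_i}{2\pi}\Big)^{\frac12\sum_\tau|q_\alpha(\tau)|}
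\prod_{\tau<\tau'}d(\tau-\tau')^{q_\alpha(\tau)q_\alpha(\tau')}\Big].
\end{equation}
The trace runs over the initial sector, the first product is time ordered,
and $B_\tau$ is the product of the $b^\dagger$ or $b$ required at time $\tau$.
No weight is negative (compare~\cite{yoo}), so (\ref{gas}) defines a
probability distribution. It is invariant under integer time shifts.

The numbers of $\uparrow$ electrons transferred through the junctions are
$Q_1(\tau)=\sum_{0<\tau'\le\tau}q_1(\tau')$ and
$Q_2(\tau)=-\sum_{0<\tau'\le\tau}q_2(\tau')$. They are periodic and obey
$|Q_1-Q_2|\le M$. Let a bar denote the time average. At the frequencies
$\omega_\nu=2\pi\nu/\beta>0$ the Kubo conductance is
$G(i\omega_\nu)=(e^2/\hbar)\,\beta\omega_\nu
\langle|\overline{Q_1e^{i\omega_\nu\tau}}|^2\rangle$. We claim that for all
$W$, $\mu$ and $\gamma_{1,2}>0$
\begin{equation}\label{all}
\frac{\hbar}{\pi e^2}\sum_{\nu\ge1}\frac{G(i\omega_\nu)}{\nu}
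=\Big\langle\overline{(Q_1-\overline{Q_1})^2}\Big\rangle
\longrightarrow\infty\qquad(\beta\to\infty).
\end{equation}
The equality is Parseval's identity. Frequencies $\omega_\nu>1$ contribute a
bounded amount, because $Q_1$ changes by at most one per half step. Hence
(\ref{all}) rules out every low--frequency bound
$G(i\omega_\nu)\le C\omega_\nu^a$ with $a>0$ that is uniform in temperature.
A Fermi liquid at a transmission zero responds capacitively, with $a=1$. Such
a zero is therefore impossible at any coupling strength.

The proof adapts the kink counting that Thouless~\cite{tho} and Aizenman and
Newman~\cite{aiz} used for inverse--square spin and percolation models.
Suppose that the variance in (\ref{all}) stays bounded along a sequence
$\beta\to\infty$. By shift invariance and $|Q_1-Q_2|\le M$, the moments
$\langle(Q_i(\tau)-\overline{Q_i})^2\rangle$ are then bounded for both $i$
and all $\tau$. We draw two consequences.

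First, the potentials
$v_i(\tau)=\sum_{\tau'\ne\tau}q_i(\tau')\ln d(\tau-\tau')$ have bounded second
moments. Up to a sign, $v_i$ is the convolution of $Q_i-\overline{Q_i}$ with
$k(\tau)=\ln d(\tau)-\ln d(\tau-\frac12)$, where $\ln d(0)$ is read as $0$.
This kernel is odd about $\tau=\frac14$. For $1\le\tau\le\beta/2$ it is
positive, decreasing and at most $1/(2\tau-1)$. Its Fourier transform at
$0<\omega\le2\pi$ is thus a sine sum that is bounded uniformly in $\omega$
and $\beta$: use $|\sin x|\le|x|$ for $\tau<1/\omega$ and Abel summation for
the rest. Parseval's identity and shift invariance give the assertion.

Second, $Q_1$ typically has no large--scale step. For integers $s$ and $m>0$
define
\begin{equation}
Y_m(s)=\frac1m\sum_{j=0}^{m-1}\left[Q_1(s+j)-Q_1(s-m+j)\right].
\end{equation}
Along a subsequence, the finite--dimensional distributions of
$Q_1(s)-\overline{Q_1}$ converge to those of a stationary square--integrable
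process. By Birkhoff's ergodic theorem its forward and backward averages have
the same limit almost surely. So $Y_m(0)$ and $Y_m(\pm m)$ tend to zero for
$m\to\infty$. Consequently, for every sufficiently large $R$ and every fixed
$\Lambda$, the event
\begin{equation}\label{flat}
|Y_m(s)|,\ |Y_m(s\pm m)|<\tfrac14\qquad\mbox{for all }R\le m\le\Lambda
\end{equation}
has probability at least $0.9$ once $\beta$ is large in the subsequence.

Call the integer $s$ good if (\ref{flat}) holds and, for $i=1,2$,
\begin{equation}\label{good}
|Q_i(s+\ell)-Q_i(s)|\le\frac\ell2-1,\qquad
\sum_{s<\tau\le s+\ell}|v_i(\tau)|\le C_1 .
\end{equation}
By Chebyshev's inequality we can fix $\ell$, then $C_1$, and then
$R\ge24\ell^2$, all independent of $\Lambda$, so that $s$ is good with
probability at least $3/4$. Let $s<0<s'$ be multiples of $R$ in
$[-\Lambda,\Lambda]$, with $\beta\gg\Lambda$. Both are good with probability
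at least $1/2$.

In each such history we insert a kink and an antikink. We replace the
$\uparrow$ events in the window $(s,s+\ell]$ so that the increments of both
$Q_1$ and $Q_2$ grow by one. In $(s',s'+\ell]$ we make both drop by one. The
electron numbers at the ends of the windows are unchanged. By (\ref{good}) at
most $\ell$ events per window are needed, and we place one per unit time.
Entries and exits alternate, starting with one that is allowed, until one
kind is used up. This keeps the electron number between $0$ and $M$.

The weight (\ref{gas}) changes as follows. Give each window a factor
$e^{-(H-\mu\hat N)/4}$ at both ends. The new operator product across it is
then a strictly positive matrix between the same two sectors as before. Only
finitely many such products occur. Hence the trace, and likewise the powers
of $\gamma_i$, decrease at most by a constant factor. For each junction the
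change $\delta q_i$ obeys $|\delta q_i|\le1$ and has opposite unit total
charges in the two windows. The logarithm of the last product in (\ref{gas})
therefore changes by
\begin{equation}
\sum_\tau\delta q_i(\tau)v_i(\tau)+
\sum_{\tau<\tau'}\delta q_i(\tau)\delta q_i(\tau')\ln d(\tau-\tau')
\ge-2C_1-\ln(s'-s)-C_2,
\end{equation}
where $C_2$ depends only on $\ell$. There are two junctions, and at most
$2^{8\ell}$ histories have the same image. The set $\Omega_{ss'}$ of modified
histories thus has
\begin{equation}\label{prob}
\mbox{Prob}(\Omega_{ss'})\ge\frac{c}{(s'-s)^2},
\end{equation}
with $c>0$ independent of $\Lambda$ and $\beta$.

These sets are disjoint. Up to a constant, the modification adds the
indicator function of $[s,s')$ to $Q_1$, with an error of at most $2\ell+1$
at no more than $2\ell$ integer times. For $m\ge R$ the error changes $Y_m$
by at most $6\ell^2/R\le\frac14$. Let a history lie in both $\Omega_{ss'}$
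and $\Omega_{uu'}$. If $s<u$, put $m=u-s$. By (\ref{flat}) the first
membership implies $Y_m(s)>\frac12$, whereas the second implies
$|Y_m(s)|=|Y_m(u-m)|<\frac12$. If $u'<s'$, put $m=s'-u'$. Then the first
implies $Y_m(s')<-\frac12$ and the second $|Y_m(s')|<\frac12$. By symmetry
$s=u$ and $s'=u'$. Summing (\ref{prob}) now yields
\begin{equation}
1\ge\frac{c}{R^2}\sum_{1\le j,j'\le\Lambda/R}\frac1{(j+j')^2}.
\end{equation}
The right side grows like $\ln\Lambda$. This contradiction proves
(\ref{all}). The exponent $2$ in (\ref{prob}) is exactly the borderline. For
repulsive Luttinger liquids as electrodes it is larger, and the conductance
is indeed known to vanish as a power~\cite{kan}.

We turn to the comparison with the earlier formulas. In~\cite{mue} the
junction conductances are related to the partial widths $\Gamma_i$ and the
level spacing $\Delta_0$ by $G_i=2e^2\Gamma_i/\hbar\Delta_0$. With the
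interpolated value $\Gamma_1\Gamma_2=\gamma_1\gamma_2r^2$, the upper bound in
(\ref{main}) reads
\begin{equation}\label{cmp}
G_{el}\le G_{max}=\frac{\hbar G_1G_2\Delta_0^2}{8\pi e^2}
\left(\frac1{E_1}+\frac1{E_2}\right)^2 .
\end{equation}
This is (\ref{an}) with $\Delta=\Delta_0$, multiplied by
$\frac12\Delta_0(1/E_1+1/E_2)$. For $E_{1,2}\gg\Delta_0$ no disorder and no
interaction of the class (\ref{rep}) can bring a 1D island up to the
Averin--Nazarov value.

The deep square well of~\cite{mue} corresponds to a uniform chain with a
constant charging energy. With $\kappa=\pi/(M+1)$ its wave functions obey
$\psi_n(1)\psi_n(M)=2(-1)^{n+1}\sin^2(n\kappa)/(M+1)$. The numbers $r_2$ and
$r_1$ are the moduli at $n=N$ and $n=N+1$, and induction on $N$ gives
\begin{equation}
\rho=\Big|\sum_{n=1}^N\psi_n(1)\psi_n(M)\Big|
=\frac{\sin(N\kappa)\sin((N+1)\kappa)}{(M+1)\cos\kappa}
=\frac{\sqrt{r_1r_2}}{2\cos\kappa}.
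\end{equation}
At the center of the valley we conclude that
$\frac14G_{max}\le G_{el}\le G_{max}$ for every filling and charging energy.
The factor $\frac14$ is approached for large $E_C$ and $M$.

For the two samples of~\cite{han} we may insert the parameters listed
in~\cite{mue}, using $U=\Delta_0+e^2/C_\Sigma$ with the total capacitance
$C_\Sigma$. Sample $A$ has $1/G_{1,2}=3.5$ and $21\,$M$\Omega$,
$\Delta_0=0.38\,$eV and $U=0.42\,$eV, which confines $G_{el}$ to
$7$--$29\,$pS per spin. Sample $B$ has $0.42$ and $630\,$M$\Omega$,
$\Delta_0=1.12\,$eV and $U=2.1\,$eV, which gives $0.7$--$2.8\,$pS. No barrier
height is fitted, and for these parameters the upper limits hold for any
potential. The numbers are only illustrative, since the actual grains are
three--dimensional.

The practical merit of the upper bound in (\ref{main}) is that it relates
measurable quantities without reference to the potential or to the strength
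of the interaction. For a weakly coupled, spin--polarized wire, an elastic
valley conductance above this bound shows that the model (\ref{ham}),
(\ref{rep}) fails, for instance because a second transverse mode takes part.

The results have definite limits. They require a single chain with contacts
at its ends. With both spin directions present, the bounds (\ref{main}) are
proved only if opposite spins interact through their total charges, whereas
(\ref{lap}) and (\ref{all}) hold for every $W$. Equation~(\ref{all}) is
proved for each fixed cutoff $\tau_0$, not uniformly for $\tau_0\to0$.
Without the assumption of a Fermi liquid it does not exclude a conductance
that vanishes as slowly as $1/|\ln\omega|$. An explicit positive lower bound
on the dc conductance at arbitrary coupling remains open.

\end{document}
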